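\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\begin{document}

\title{\textsf{Exact domain of equivalence of nonlinear sigma and $CP^{N-1}$ models on noncommutative space}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly where the nonlinear sigma and $CP^{N-1}$ models agree on the noncommutative plane. Every finite energy projector carries two integers, its charge and a Fredholm index $r$. The $CP^{N-1}$ model with regular gauge field is precisely the part $r=1$ of the sigma model. We also find the weak homotopy type of every sector, with no boundary condition other than finite energy. Unlike their commutative counterparts, the sectors of the $CP^1$ model are simply connected.
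\end{abstract}

\section{Introduction}

Sigma models on the noncommutative plane have solitons with no commutative analogue \cite{LLY,LP,OSIK1}. Otsu, Sato, Ikemori and Kitakado \cite{OSIK2} used such solitons to show that the model of a $2\times2$ projector $P$ is inequivalent to the $CP^1$ model of a field $\Phi$ with $P=\Phi\Phi^\dagger$. Some of their solitons have no $\Phi$, and for some anti-solitons they found a $\Phi$ with no commutative limit. They proposed to label configurations by the charge $Q$ and the value $\langle\tr P\rangle_\infty$ of the trace at infinity. They left for further study an asymmetry between solitons and anti-solitons at $\langle\tr P\rangle_\infty=0,2$. A trace formula for $Q$ was stated in their sequel \cite{OSIK3}.

Domrin, Lechtenfeld and Petersen \cite{DLP} attached the same two labels to $N\times N$ projectors that are unitarily equivalent to finite rank perturbations of constants. There the constancy of $Q$ is imposed as a condition on the admissible unitaries. Domrin \cite{Dom} proved energy quantization for solutions that are finite rank perturbations of vacua. Classifying spaces of unitary groups entered the subject through finite rank projectors \cite{Mat} and compact gauge transformations \cite{Har}. These works treat special classes of fields or assume a vacuum at infinity. A field of finite energy, however, need not approach any vacuum.

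In this paper we treat all finite energy configurations, for every $N$. We prove that the two labels always exist and are integers. We replace the counterexamples of \cite{OSIK2} by a necessary and sufficient condition for the two models to agree. We then show that the labels are a complete set of deformation invariants, and determine the weak homotopy type of each sector. The asymmetry is explained along the way.

Section 2 recalls the commutative situation. Section 3 defines the noncommutative models and states the results, which are proved in section 4. Section 5 contains the summary.

\section{Models on the commutative space}

The $CP^{N-1}$ field is a unit vector $\Phi(x)\in\mathbb C^N$, defined up to a local phase, and the sigma model field is a rank one projector $P(x)$. Since the plane is contractible, every smooth $P$ can be written as $\Phi\Phi^\dagger$, and the two models coincide. Projectors of rank $m$ take values in the Grassmannian $\Gr(m,N)$ and correspond in the same way to a $U(m)$ gauge theory.

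For $N=2$, with the vacuum fixed at infinity, the configuration space is the space of based maps $S^2\to S^2$. Its components are labelled by $Q$. Each has fundamental group $\pi_3(S^2)=\mathbb Z$, which allows the Hopf term and fractional statistics \cite{WZ}.

A map of finite energy need not be continuous at infinity. It still has a degree, because its local averages stay close to the target \cite{SU,BN}. We shall adapt this averaging idea to operators.

\section{Models on the noncommutative space}

Let $[z,\bar z]=\theta>0$ and $a=z/\sqrt\theta$. The Fock space $\cH$ has basis $\ket n$, and $\Pi_L$ projects on the levels $n<L$. Fields act on $\cH^N=\cH\otimes\mathbb C^N$. We write $\tr$ for the trace over $\mathbb C^N$, $\Tr$ for the full trace, $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Hilbert--Schmidt (HS) norm. Constants are operators acting on $\mathbb C^N$ only.

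Let $\cD_0$ be the span of the basis vectors, and $\cD$ the common domain of $a$ and $a^\dagger$ with its graph norm. The embedding $\cD\to\cH^N$ is compact. The map $a:\cD\to\cH^N$ is onto, with kernel $\ket0\otimes\mathbb C^N$, so it has index $N$.

Commutators with $a$ and $a^\dagger$ are defined by their matrix elements. As usual, bounded operators with bounded commutators preserve $\cD$, obey the Leibniz rule, and are closed under the holomorphic functional calculus, with
\begin{equation}
[a,(\zeta-X)^{-1}]=(\zeta-X)^{-1}[a,X](\zeta-X)^{-1}. \label{res}
\end{equation}
Put $\|\nabla X\|_2^2=\|[a,X]\|_2^2+\|[a^\dagger,X]\|_2^2$. We say that $X_j\to X$ \emph{in energy} if the $X_j$ are uniformly bounded, converge strongly, and $\|\nabla(X_j-X)\|_2\to0$.

The configuration space $\cC$ of the sigma model consists of all hermitian projectors with $\|\nabla P\|_2<\infty$, with the metrizable topology of convergence in energy. With
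\begin{equation}
F=(1-P)aP,\qquad B=Pa(1-P),\qquad [a,P]=F-B,
\end{equation}
the energy and charge of \cite{OSIK2} read
\begin{equation}
E=2\pi\left(\|B\|_2^2+\|F\|_2^2\right),\qquad Q=\|B\|_2^2-\|F\|_2^2 .
\end{equation}
Both are continuous on $\cC$, since $F=(1-P)[a,P]$ and $B=-P[a,P]$.

To see that $P$ need not approach a vacuum, take $P=\sum_n\ket n\bra n\otimes p_n$, where $p_n$ projects on the line in $\mathbb C^2$ at angle $\log\log(n+3)$. Then $E=2\pi\sum_n(n+1)\tr(p_{n+1}-p_n)^2$ is finite, but $p_n$ has no limit.

Next consider the $U(m)$ model with $m\ge1$. The case $m=1$ is the $CP^{N-1}$ model. A field is an isometry $\Phi:\cH^m\to\cH^N$ with $\Phi\cD_0\subset\cD$. With $P=\Phi\Phi^\dagger$, the gauge field and covariant derivatives are, up to constant factors,
\begin{align}
A&=\Phi^\dagger a\Phi-a, & \bar A&=\Phi^\dagger a^\dagger\Phi-a^\dagger,\nonumber\\
F_\Phi&=(1-P)a\Phi, & G_\Phi&=(1-P)a^\dagger\Phi .
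\end{align}
The energy is $2\pi(\|G_\Phi\|_2^2+\|F_\Phi\|_2^2)$ and the charge is $\|G_\Phi\|_2^2-\|F_\Phi\|_2^2$. Two fields have the same $P$ exactly when they differ by a gauge transformation $\Phi\to\Phi g$, with $g$ unitary.

We call $\Phi$ \emph{regular} if there are $\kappa<1$ and $C$ such that
\begin{equation}
\|A\psi\|,\ \|\bar A\psi\|\le\kappa\|a\psi\|+C\|\psi\|\qquad(\psi\in\cD_0). \label{reg}
\end{equation}
This is a mild condition. It admits every bounded gauge field, and even linear growth with slope less than that of $a$.

Some condition is needed. Realize $\cH$ as $L^2(\mathbb R)$, and let $\Phi$ map the Fock basis to an orthonormal basis of $L^2(\mathbb R_+)$, in the first component, made of functions in $C_c^\infty(\mathbb R_+)$. Then $F_\Phi=G_\Phi=0$, so $\Phi$ has zero energy. But $P$ is a step function and has infinite energy.

Our results are the following.

\medskip\noindent\textbf{(I) The invariants.} \emph{For every $P\in\cC$ the limit $r=\lim_n\bra n\tr P\ket n$ exists and is an integer between $0$ and $N$. The charge is also an integer, and}
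\begin{align}
r&=\ind\left(PaP:P\cD\to P\cH^N\right), \label{index}\\
Q&=\lim_{x\uparrow1}\sum_{n\ge0}x^n\left(\bra n\tr P\ket n-r\right). \label{trace}
\end{align}
\emph{Both are locally constant on $\cC$.}

\medskip\noindent We denote the corresponding subsets of $\cC$ by $\cC_r$ and $\cC_{r,Q}$. Equation (\ref{trace}) is a precise form of the formula in \cite{OSIK3}.

\medskip\noindent\textbf{(II) The equivalence.} \emph{The map $\Phi\mapsto\Phi\Phi^\dagger$ is a bijection from the gauge classes of regular finite energy fields of the $U(m)$ model onto $\cC_m$. It preserves energy and charge. Every such class contains a field whose gauge field is compact. A projector in $\cC_0$ comes from no field. A projector in $\cC_r$ with $r\neq0,m$ comes from a field, but never from a regular one.}

\medskip\noindent\textbf{(III) The sectors.} \emph{The path components of $\cC$ are the nonempty sets $\cC_{r,Q}$. These, and their weak homotopy types, are}
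\begin{equation}
\cC_{r,Q}\simeq
\begin{cases}
BU(Q), & r=0,\ Q\ge0,\\
\Gr(r,N)\times BU, & 0<r<N,\ Q\in\mathbb Z,\\
BU(-Q), & r=N,\ Q\le0 .
\end{cases} \label{type}
\end{equation}

\medskip\noindent Here $BU(k)$ is the classifying space of $U(k)$, and $BU$ is that of the infinite unitary group.

\section{Properties of finite energy configurations}

We first obtain $r$, then prove (II), and finally turn to $Q$ and to (III). The letter $C$ denotes positive constants, and $C_0$ denotes continuous functions vanishing at infinity.

\subsection{Coherent state symbols}

Let $D(\alpha)=e^{\alpha a^\dagger-\bar\alpha a}$, $\ket\alpha=D(\alpha)\ket0$ and $d\mu=d^2\alpha/\pi$. We use the matrix valued Berezin symbol and the Toeplitz operator,
\begin{equation}
\sigma_X(\alpha)=\bra\alpha X\ket\alpha,\qquad T_g=\int\ket\alpha\bra\alpha\otimes g(\alpha)\,d\mu .
\end{equation}
The facts in this subsection belong to the standard Berezin--Toeplitz calculus; see in particular \cite{BC}.

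Both maps fix constants. They are contractions between the operator norm and the sup norm, and between the HS norm and $L^2(d\mu)$. They exchange compact operators and $C_0$ functions. They also intertwine derivatives:
\begin{equation}
\partial_{\bar\alpha}\sigma_X=\sigma_{[a,X]},\qquad [a,T_g]=T_{\partial_{\bar\alpha}g},
\end{equation}
together with the adjoint relations. The Weyl correspondence is, up to a factor, an isometry from HS operators onto $L^2$ and turns commutators into derivatives. The symbol $\sigma_X$ is a Gaussian convolution of the Weyl symbol.

Comparing Berezin symbols gives
\[
X-T_{\sigma_X}=\int\left(X-D(\beta)XD(\beta)^\dagger\right)e^{-|\beta|^2}d\mu(\beta).
\]
The bracket has HS norm at most $C|\beta|\,\|\nabla X\|_2$. Hence
\begin{equation}
\|X-T_{\sigma_X}\|_2\le C\|\nabla X\|_2 . \label{K}
\end{equation}

Let $V$ be the isometry $(V\psi)(\alpha)=\langle\alpha|\psi\rangle$ into $L^2(d\mu)$, so that $T_g=V^\dagger gV$. In particular $T_{g_j}\to T_g$ strongly if the $g_j$ are uniformly bounded and converge locally in measure. With $H_g=[g,VV^\dagger]V$ we have
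\begin{equation}
T_{g^\dagger h}-T_g^\dagger T_h=H_g^\dagger H_h . \label{hankel}
\end{equation}
The kernel of $[g,VV^\dagger]$ has modulus $|g(\alpha)-g(\beta)|e^{-|\alpha-\beta|^2/2}$. Integrating its square, and applying the Schur test, gives
\begin{equation}
\|H_g\|_2\le C\|\nabla g\|_{L^2},\qquad \|H_g\|\le C\|\nabla g\|_{L^\infty}. \label{Hbound}
\end{equation}
If $g$ is bounded and $\nabla g\in C_0$, a slowly varying cutoff splits $g$ into a compactly supported part and a part with arbitrarily small gradient. So $H_g$ is then compact.

\subsection{The rank at infinity}

Let $P\in\cC$, and put $f=\sigma_P$ and $Z=[a,P]$. Then $0\le f\le1$ and $\nabla f\in L^2\cap C_0$. Write $e_\alpha=\ket\alpha\bra\alpha\otimes1$, so that $1-e_\alpha\le(a-\alpha)^\dagger(a-\alpha)$. For $\psi=\ket\alpha\otimes v$ we get
\[
v^\dagger(f-f^2)v=\|(1-e_\alpha)P\psi\|^2\le\|(a-\alpha)P\psi\|^2=\|Z\psi\|^2 .
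\]
That is,
\begin{equation}
0\le f-f^2\le\sigma_{Z^\dagger Z}. \label{key}
\end{equation}

The right side lies in $C_0$, so far away the eigenvalues of $f$ are close to $0$ or $1$. The exterior of a disc is connected. Hence the number $r$ of eigenvalues close to $1$ is constant there, and $\tr f\to r$. By (\ref{K}),
\[
\tr P-r=\tr(P-T_f)+T_{\tr f-r}
\]
is compact. Therefore $\bra n\tr P\ket n\to r$.

Suppose $P_j\to P$ in $\cC$. The symbols $f_j$ converge pointwise and have uniformly bounded gradients, so they converge locally uniformly. Also $\sigma_{Z_j^\dagger Z_j}\to\sigma_{Z^\dagger Z}$, both uniformly and in $L^1$. By (\ref{key}),
\begin{equation}
f_j-f_j^2\to f-f^2\quad\text{uniformly on }\mathbb C . \label{unif}
\end{equation}
Counting eigenvalues at one distant point shows that $r(P_j)=r(P)$ for large $j$.

Outside a disc, which can be chosen independent of large $j$, we have $|\tr f_j-r|\le2\tr(f_j-f_j^2)$. So (\ref{key}) and dominated convergence also show that
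\begin{equation}
I(P)=\int(\tr f-r)\,d\mu \label{I}
\end{equation}
converges absolutely and is continuous on $\cC$.

We now prove (\ref{index}). The operator
\[
a'=a-F-B=PaP+(1-P)a(1-P)
\]
is Fredholm on $\cD$ and commutes with $P$. Since the embedding of $\cD$ is compact, the index of $P(a-\alpha)P$ does not depend on $\alpha$. We have
\[
D(\alpha)^\dagger(a'-\alpha)D(\alpha)=a-D(\alpha)^\dagger(F+B)D(\alpha).
\]
As $|\alpha|\to\infty$, $D(\alpha)\to0$ weakly. Since $F+B$ is compact, the last term tends to zero strongly. It therefore tends to zero in norm as a map $\cD\to\cH^N$.

So for large $|\alpha|$ the operator $a'-\alpha$ is onto and has an $N$-dimensional kernel. The projector $k_\alpha$ on this kernel commutes with $P$ and satisfies $\|k_\alpha-e_\alpha\|\to0$. Thus
\[
\ind PaP=\Tr(Pk_\alpha)=\tr f(\alpha)+o(1)\longrightarrow r .
\]

\subsection{Regular fields of the $CP^{N-1}$ and $U(m)$ models}

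We prove (II). First let $\Phi$ be regular and of finite energy, and set
\[
\mathbb D=\begin{pmatrix}0&a^\dagger\\a&0\end{pmatrix},\qquad
\mathbb A=\begin{pmatrix}0&\bar A\\A&0\end{pmatrix},\qquad
\mathbb F=\begin{pmatrix}0&G_\Phi\\F_\Phi&0\end{pmatrix}.
\]
The operator $\mathbb D$ is self-adjoint on $\cD\oplus\cD$, with core $\cD_0\oplus\cD_0$. The operator $\mathbb A$ is symmetric. By (\ref{reg}) and $\|a\psi\|\le\|a^\dagger\psi\|$, it is $\mathbb D$-bounded with relative bound less than one.

By the Kato--Rellich theorem, $\mathbb D+s\mathbb A$ is self-adjoint on $\cD\oplus\cD$ for $0\le s\le1$. It has compact resolvent, because this domain is compactly embedded. Hence $a+sA:\cD\to\cH^m$ is a continuous family of Fredholm operators, and
\begin{equation}
\ind(a+A)=\ind a=m . \label{indA}
\end{equation}

The identity $\mathbb D\Phi=\Phi(\mathbb D+\mathbb A)+\mathbb F$ holds on the core. By closedness, $\Phi\cD\subset\cD$ and the identity holds on $\cD\oplus\cD$. Taking adjoints and using the self-adjointness of $\mathbb D+\mathbb A$, we find
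\[
\Phi^\dagger\cD\subset\cD,\qquad(\mathbb D+\mathbb A)\Phi^\dagger=\Phi^\dagger\mathbb D-\mathbb F^\dagger .
\]
Combining the two identities gives $[\mathbb D,P]=\mathbb F\Phi^\dagger-\Phi\mathbb F^\dagger$. So $P\in\cC$, with $F=F_\Phi\Phi^\dagger$ and $B=\Phi G_\Phi^\dagger$, and the energies and charges agree. Moreover, $\Phi$ maps $\cD$ onto $P\cD$ and intertwines $a+A$ with $PaP$. Equations (\ref{index}) and (\ref{indA}) give $r=m$.

Conversely, let $P\in\cC_m$. We first construct a classical frame and then quantize it. Use polar coordinates $\alpha=\rho e^{i\vartheta}$. For $\rho\ge R$, with $R$ large, let $u$ be the spectral projector of $f$ for the eigenvalues near $1$. It is smooth and of rank $m$, with $u-f\to0$ at infinity and $|\nabla u|\le C|\nabla f|$.

A complex vector bundle over a circle is trivial. So we may choose a smooth $N\times m$ matrix $\varphi$ on $\rho=R$ with $\varphi^\dagger\varphi=1$ and $\varphi\varphi^\dagger=u$. Extend it outwards by parallel transport, $\partial_\rho\varphi=[\partial_\rho u,u]\varphi$, which preserves both relations. With $\omega=\varphi^\dagger\partial_\vartheta\varphi$ we have
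\[
\partial_\rho\varphi=(\partial_\rho u)\varphi,\qquad
\partial_\vartheta\varphi=(\partial_\vartheta u)\varphi+\varphi\omega,\qquad
\partial_\rho\omega=\varphi^\dagger[\partial_\rho u,\partial_\vartheta u]\varphi .
\]
Thus $|\partial_\rho\omega|\le C\rho|\nabla f|^2$, and for $\rho\ge R_1\ge R$,
\begin{equation}
\frac{|\omega(\rho,\vartheta)|}{\rho}\le\frac{|\omega(R_1,\vartheta)|}{\rho}+C\int_{R_1}^\infty|\nabla f(se^{i\vartheta})|^2ds . \label{omega}
\end{equation}

The function $\nabla f$ is a Gaussian convolution of an $L^2$ function, so $\nabla^2f\in L^2$. Apply the Sobolev trace inequality on a half strip of unit width adjacent to the ray. This bounds the integral in (\ref{omega}) by
\[
C\int_{\rho\ge R_1}\left(|\nabla f|^2+|\nabla^2f|^2\right)d^2\alpha ,
\]
uniformly in $\vartheta$. Letting first $\rho\to\infty$ and then $R_1\to\infty$, we conclude that $\nabla\varphi\to0$ uniformly at infinity. Multiply $\varphi$ by a smooth cutoff near $\rho=R$ to define it on the whole plane.

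Now $T_\varphi$ has compact commutators with $a$ and $a^\dagger$, and $H_\varphi$, $H_{\varphi^\dagger}$ are compact. By (\ref{K}) and (\ref{hankel}),
\[
T_\varphi^\dagger T_\varphi-1\quad\text{and}\quad T_\varphi T_\varphi^\dagger-P
\]
are compact. Hence $PT_\varphi:\cH^m\to P\cH^N$ is Fredholm, and it has compact commutators.

The shift $S=\sum_n\ket{n+1}\bra n$ has index $-1$. It also has compact commutators, since $\sqrt{n+1}-\sqrt n\to0$. Multiplying $PT_\varphi$ on the right by a power of $S$ or $S^\dagger$ in one component, we obtain an operator of index zero. It becomes invertible on adding a finite rank operator $Y:\cH^m\to P\cH^N$. Invertibility is an open condition, so we may replace $Y$ by $P\Pi_LY\Pi_L$ with $L$ large.

The result is an isomorphism $W:\cH^m\to P\cH^N$ with compact commutators. Then
\begin{equation}
\Phi=W(W^\dagger W)^{-1/2}
\end{equation}
is an isometry with $\Phi\Phi^\dagger=P$. By (\ref{res}), $A=\Phi^\dagger[a,\Phi]$ and $\bar A=\Phi^\dagger[a^\dagger,\Phi]$ are compact. The energy is finite because $F_\Phi=F\Phi$ and $G_\Phi=B^\dagger\Phi$.

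It remains to consider $r\ne m$. If $r=0$, then $\tr P$ is compact. So the positive operator $P$ is compact and has finite rank, and it cannot be $\Phi\Phi^\dagger$. If $r\ge1$, then $\Tr P=\infty$. An orthonormal basis of $P\cH^N$ chosen in the dense subspace $P\cD$ then defines a finite energy field. By the first part of the proof, no field with this projector is regular. This proves (II).

The anti-solitons $\mathrm{diag}(1-\Pi_n,1-\Pi_k)$ of \cite{OSIK2} have $r=2$. So the singular behaviour of the $CP^1$ fields found for them there cannot be removed by any choice of gauge.

We also note that ``compact'' in (II) cannot be improved to ``HS'' when $Q\neq0$. If $A$ is HS, so are $\bar A=A^\dagger$ and both commutators of $\Phi$. Plancherel's theorem for the Weyl symbol gives $\|[a,\Phi]\|_2=\|[a^\dagger,\Phi]\|_2$. This reads $\|A\|_2^2+\|F_\Phi\|_2^2=\|\bar A\|_2^2+\|G_\Phi\|_2^2$, so $Q=0$.

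\subsection{Smoothing at infinity and the topological charge}

We shall deform every configuration, continuously in families, into one that approaches a vacuum.

Call a hermitian $X$ \emph{admissible} if its spectrum lies within $1/4$ of $\{0,1\}$. This holds when $\|X^2-X\|\le1/8$. For admissible $X$, define the projector
\[
\chi(X)=\frac1{2\pi i}\oint_{|\zeta-1|=1/2}\frac{d\zeta}{\zeta-X}.
\]
It is continuous in operator norm. By (\ref{res}) it is also continuous under convergence in energy.

Regard $f=\sigma_P$ as a function on the round sphere $S^2=\mathbb C\cup\{\infty\}$. It is bounded, the Dirichlet integral is conformally invariant, and a point has zero capacity. So $f\in H^1(S^2)$, and $f$ depends continuously on $P$ in this space. Let $e^{t\Delta}$ be the heat semigroup of the sphere. For $0\le t\le1$ put
\begin{equation}
X_t(P)=K+T_g,\qquad K=P-T_f,\qquad g=e^{t\Delta}f .
\end{equation}
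Then $X_0(P)=P$. We claim three properties.

\begin{enumerate}
\item[(a)] $X_t(P)$ is jointly continuous in energy.
\item[(b)] For $t>0$ it is a constant plus a compact operator, and it is jointly continuous in operator norm.
\item[(c)] $\|X_t^2-X_t\|\to0$ as $t\to0$, uniformly on compact subsets of $\cC$.
\end{enumerate}

Let $P_j\to P$ and $t_j\to t$. By (\ref{K}), $K_j\to K$ in HS norm. The functions $g_j=e^{t_j\Delta}f_j$ are bounded by $1$ and converge to $g$ in $H^1(S^2)$. So $T_{g_j}\to T_g$ in energy, and likewise $T_{f_j}\to T_f$. This gives (a). If $t>0$, then $g$ is smooth on $S^2$ and $g_j\to g$ uniformly. This gives (b).

For (c) it suffices to take $t_j\to0$ and show that $X_j=X_{t_j}(P_j)$ satisfies $\|X_j^2-X_j\|\to0$. By (\ref{hankel}),
\begin{equation}
X_j^2-X_j=K_j^2-K_j+K_jT_{g_j}+T_{g_j}K_j-H_{g_j}^\dagger H_{g_j}+T_{g_j^2-g_j}. \label{expand}
\end{equation}
The terms containing $K_j$ converge in norm, because $K$ is compact and the hermitian operators $T_{g_j}$ converge strongly. The next term converges in norm by (\ref{Hbound}). For the last term, write
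\[
g_j^2-g_j=e^{t_j\Delta}(f_j^2-f_j)-v_j,\qquad v_j=e^{t_j\Delta}(f_j^2)-g_j^2\ge0 .
\]
By (\ref{key}) the functions $f_j^2-f_j$ are continuous on the whole sphere, and by (\ref{unif}) they converge uniformly. So $e^{t_j\Delta}(f_j^2-f_j)\to f^2-f$ uniformly.

On a closed manifold of nonnegative Ricci curvature, the local Poincar\'e inequality states that $e^{t\Delta}h^2-(e^{t\Delta}h)^2\le2t\,e^{t\Delta}|\nabla h|^2$ for real $h\in H^1$ \cite[section 4.7]{BGL}. Applied to the matrix entries, it gives
\[
\tr v_j\le2t_j\,e^{t_j\Delta}|\nabla f_j|^2 ,
\]
with the gradient taken in the round metric. The heat kernel of $S^2$ is at most $C/t$ for $t\le1$. Thus the maps $te^{t\Delta}:L^1\to L^\infty$ are uniformly bounded. They tend to zero on bounded functions, and hence on every element of $L^1$. Since $|\nabla f_j|^2$ converges in $L^1$, we obtain $v_j\to0$ uniformly.

So every term in (\ref{expand}) converges in norm to the corresponding term for $P$. The limits add up to $P^2-P=0$, which proves (c).

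Let $\cC^{(L)}$ be the set of projectors $p+Y$, where $p$ is a constant projector and $Y=\Pi_LY\Pi_L$. We show that $\bigcup_L\cC^{(L)}$ is dense in $\cC$. By (a) and (c), $\chi(X_t(P))\to P$ as $t\to0$. Fix a small $t>0$. Then
\[
g-g(\infty)=O(|\alpha|^{-1}),\qquad\nabla g=O(|\alpha|^{-2})
\]
in the flat metric. So $g-g(\infty)$ is a limit of functions in $C_c^\infty$, both uniformly and in Dirichlet norm. Hence $X_t-g(\infty)$ is a limit, in norm and in energy, of operators with Weyl symbol in $H^1(\mathbb R^2)$.

The Weyl symbols of the operators $\ket n\bra{n'}$ have the same span as the Hermite functions, and this span is dense in $H^1(\mathbb R^2)$. Thus $X_t$ is a limit, in norm and in energy, of hermitian operators $g(\infty)+Y$ with $Y$ a finite matrix. Applying $\chi$ proves the density.

For $P=p+Y\in\cC^{(L)}$, the rank of $p$ is $r$, and $I(P)=\Tr Y$. With $b=PaP$ we have $BB^\dagger-F^\dagger F=P-[b,b^\dagger]$. For $M\ge L+2$,
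\[
\Tr\Pi_M[b,b^\dagger]=\|\Pi_Mb(1-\Pi_M)\|_2^2-\|(1-\Pi_M)b\,\Pi_M\|_2^2=Mr ,
\]
while $\Tr\Pi_MP=Mr+\Tr Y$. Consequently
\begin{equation}
Q=\Tr Y=\operatorname{rank}(\Pi_LP)-rL . \label{finite}
\end{equation}

By density and continuity, $Q=I(P)\in\mathbb Z$ on all of $\cC$. In particular $Q$ is locally constant. Finally,
\[
\int e^{-s|\alpha|^2}(\tr f-r)\,d\mu=\sum_n(1+s)^{-n-1}\left(\bra n\tr P\ket n-r\right),
\]
and the limit $s\to0$ gives (\ref{trace}). This completes the proof of (I).

\subsection{Classification of the sectors}

We prove (III) by two reductions. Let $\cC'\subset\cC$ consist of the projectors for which $P-p$ is compact for some constant $p$. This $p$ is unique and is a projector. Give $\cC'$ the finer topology of the norm $\|\cdot\|+\|\nabla\cdot\|_2$.

First, the inclusion $\cC'\to\cC$ is a weak homotopy equivalence. Take a continuous map from a disc of any dimension into $\cC$ whose boundary values are continuous into $\cC'$. By (c) there is $\tau>0$ such that $X_t(P)$ is admissible on the whole image for $t\le\tau$.

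The homotopy $\chi(X_t(P))$, $0\le t\le\tau$, is continuous into $\cC$ by (a). For $t>0$ it is continuous into $\cC'$ by (a) and (b). On the boundary of the disc, $f$ belongs to $C(S^2)$ and varies continuously in the sup norm. There the homotopy is continuous into $\cC'$ down to $t=0$. So every such disc can be pushed into $\cC'$ with its boundary kept in $\cC'$, which is the criterion for a weak equivalence.

Second, for $P\in\cC'$ put $R_LP=p+\Pi_L(P-p)\Pi_L$. As $L\to\infty$, $R_LP\to P$ in operator norm, uniformly on compact subsets of $\cC'$. For large $L$ the homotopy
\begin{equation}
\chi\left((1-s)P+sR_LP\right),\qquad0\le s\le1, \label{trunc}
\end{equation}
is therefore defined on any given compact set. It is continuous into $\cC'$, ends in $\cC^{(L)}$, and fixes the points of $\cC^{(L)}$. Hence the mapping telescope of $\cC^{(1)}\subset\cC^{(2)}\subset\cdots$ is weakly equivalent to $\cC'$, and so to $\cC$. All these deformations preserve $r$ and $Q$ by (I).

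A point of $\cC^{(L)}$ is a pair $(p,w)$, where $w=\Pi_LP$ is an arbitrary projector on $\mathbb C^{NL}$. By (\ref{finite}),
\begin{equation}
\cC^{(L)}\cap\cC_{r,Q}=\Gr(r,N)\times\Gr(rL+Q,NL),
\end{equation}
and the inclusion into the next stage is $(p,w)\mapsto(p,w\oplus p)$. This set is connected. It is nonempty for large $L$ exactly in the cases listed in (\ref{type}). For $r=0$ the limit of $\Gr(Q,NL)$ is $BU(Q)$. The case $r=N$ follows from $P\to1-P$, which reverses the sign of $Q$.

For $0<r<N$, let $[p]$ and $[w]$ be the $K$-theory classes of the two tautological bundles. The class $[w]-L[p]-Q$ has rank zero. Together with $p$, it defines a map
\[
\Gr(r,N)\times\Gr(rL+Q,NL)\longrightarrow\Gr(r,N)\times BU .
\]
The class is unchanged by $L\to L+1$, so these maps extend to the telescope. On the fibre over $p$ the map classifies the tautological bundle. It is therefore an isomorphism on $\pi_i$ for
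\[
i\le2\min\left(rL+Q,\ (N-r)L-Q\right).
\]
The same then holds for the total spaces. This bound tends to infinity with $L$, so the map from the telescope is a weak equivalence. This proves (III).

The homotopy (\ref{trunc}) does not change $p$. So if we fix a vacuum $p$ of rank $0<r<N$ and work in $\cC'$, each charge sector is weakly equivalent to $BU$.

The bound $E\ge2\pi|Q|$ is attained in every sector. One may take
\[
\mathrm{diag}(1_r,\Pi_Q,0)\quad(Q\ge0,\ r<N),\qquad
\mathrm{diag}(1_{r-1},1-\Pi_{|Q|},0)\quad(Q\le0,\ r>0),
\]
for which $F=0$ and $B=0$ respectively. Thus every finite energy configuration can be deformed into one of these known diagonal solitons.

\section{Summary}

We have found the exact relation between the two models. The regular $CP^{N-1}$ model is the part $r=1$ of the sigma model, where $r$ is the index of $PaP$. For $N=2$ the remaining parts are $r=0$ and $r=2$, and the examples of \cite{OSIK2} are representative of them. No configuration with $r=0$ has a $CP^1$ field, and no configuration with $r=2$ has a regular one.

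The mismatch does not depend on the relation $P=\Phi\Phi^\dagger$. Every sector with $r=1$ is weakly equivalent to $CP^1\times BU$ and has $\pi_2=\mathbb Z^2$. The sectors with $r=0,2$ are weakly equivalent to $BU(|Q|)$ and have $\pi_2=\mathbb Z$ or $0$. So no homeomorphism, however nonlocal, identifies one of them with a sector of the regular $CP^1$ model.

The asymmetry noticed in \cite{OSIK2} holds for all configurations, whether or not they solve the field equations. By (\ref{trace}), $Q=\operatorname{rank}P$ when $r=0$, and $Q=-\operatorname{rank}(1-P)$ when $r=N$. The opposite signs of charge do not occur in these sectors.

Finally, even where the two noncommutative models agree, they differ from the commutative one. Every sector is simply connected, whether or not the vacuum at infinity is held fixed. The homotopy invariant phase that the Hopf term assigns to a loop of configurations therefore has no noncommutative counterpart. For example, the phase rotation of the soliton built from the vector $(z,\lambda)^T$ is contracted by sending $\lambda\to0$. The limit is the nonsingular soliton $\mathrm{diag}(1,\Pi_1)$ of \cite{OSIK1,DLP}. This argument does not exclude geometric phases with nonzero curvature.

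\end{document}
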